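\documentclass[reprint,amsmath,amssymb,aps,prx]{revtex4-2}

\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\title{Trapping of active Brownian particles in a channel:\\ an exact solution for any width and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the trapping time statistics of an active Brownian particle between two flat walls, with no fitted parameters, for any channel width and any dimension $d\geq2$. The distribution of incoming angles at the first collision and the steady-state distribution at the walls are obtained as explicit convergent series. They determine the duration of the first trapping event and of all later ones. The first event is shorter than $t$ with a probability that vanishes as $t^{5/4}$, while later events longer than $t$ occur at a rate that diverges as $t^{-1/4}$. We find the wall pressure exactly, and show that its derivative with respect to the width fixes the amplitude of this divergence. We also show that active Brownian and run-and-tumble particles have different distributions of incoming angles.
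\end{abstract}

\maketitle

\section{Introduction}

A self-propelled particle that meets a solid surface keeps pushing against it until its direction of motion has turned away. This mechanism is enough to make active particles accumulate at walls, and it is the origin of the pressure that they exert~\cite{bechinger,elgeti,lee}. The duration of such contacts is therefore a basic quantity in the theory of confined active matter.

In this paper, we calculate the statistics of these trapping times for an active Brownian particle (ABP) in a channel. Moen \emph{et al.}~\cite{moen} mapped trapping onto an angular first-passage problem, which they solved for a given incoming angle. For run-and-tumble particles (RTPs) this angle is irrelevant. For ABPs it matters, and its distribution was fitted to simulations with two Fourier modes. The resulting law is semi-analytical and covers the first collision in a wide two-dimensional channel. Repeated collisions were left as an open problem.

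The obstacle is that the incoming angle couples position to orientation, which leads to a two-way diffusion equation. For the channel, this equation has been treated by an iterative scheme whose terms are evaluated numerically~\cite{wagner,wagnerbeals}, and by asymptotic expansions in models with translational noise~\cite{baouche,iyaniwura}. Very recently, Tzella \emph{et al.}~\cite{tzella} found a local similarity solution in which the steady-state wall density vanishes as a square root at grazing angles, so that the flux between wall and bulk is infinite. Its amplitude depends on the global solution and was not found analytically. Explicit solutions of two-way equations are known in a \emph{half-space}~\cite{marshall,klaus,hagan}. The closest to our work is that of Amic, Luck and Nieuwenhuizen~\cite{amic} for strongly forward scattering of light, which is equivalent to a three-dimensional ABP arriving from infinity. Here we solve the problem with two walls at any separation, both for the first collision from an arbitrary initial state and for the steady state.

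We consider a particle of speed $v_0$ whose direction diffuses on the unit sphere in $d\ge2$ dimensions with rotational diffusivity $D_r$. Times are measured in units of $1/D_r$ and lengths in units of $v_0/D_r$. The walls are at $x=\pm L$, and $\mu=\cos\theta$ is the $x$-component of the direction. The walls are purely steric, so that
\begin{equation}\label{eq:model}
\dot x=\begin{cases}0 & \text{if } x=\pm L \text{ and } \pm\mu>0,\\ \mu&\text{otherwise.}\end{cases}
\end{equation}
The variable $\mu$ is unaffected by the walls and has the generator
\begin{equation}
\Lop=(1-\mu^2)\partial_\mu^2-(d-1)\mu\,\partial_\mu=\frac1w\,\partial_\mu\, p\,\partial_\mu ,
\end{equation}
where $w=(1-\mu^2)^{(d-3)/2}$ and $p=(1-\mu^2)w$. Three constants will recur,
\begin{equation}
\Omega=\int_{-1}^1 w\,d\mu,\qquad D=\frac1{d(d-1)},\qquad c=\Omega D .
\end{equation}
In two dimensions $\Omega=\pi$ and $c=\pi/2$. As in Ref.~\cite{moen}, a trapping event is a maximal time interval during which the first line of Eq.~(\ref{eq:model}) applies. For a particle at a wall we write $m=|\mu|$.

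Our approach is to encode a distribution of $m$ in a generating function of one complex variable. The bulk dynamics constrains this function at a discrete set of points, and an interpolation formula recovers it everywhere. The factorization that this requires is of the type used for the half-space~\cite{marshall,hagan,amic}. Similar factorizations, and infinite linear systems for the exit from an interval, occur for meromorphic L\'evy processes~\cite{kkp}. The exponents that appear are those of integrated Brownian motion~\cite{mckean,sinai}. What is new is the explicit solution of the channel, together with the trapping laws, the pressure and the amplitudes that follow from it.

The article is organized as follows. Section~\ref{sec:fp} develops the interpolation formula and its inversion. Section~\ref{sec:chan} applies them to the channel. The main results are the distribution of incoming angles, Eqs.~(\ref{eq:f}) and (\ref{eq:yfirst}), the pressure, Eq.~(\ref{eq:eos}), and the trapping laws, Eqs.~(\ref{eq:Fbar})--(\ref{eq:later}). Section~\ref{sec:outlook} contains a discussion.

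\section{The first-passage problem}\label{sec:fp}

Nothing in this section depends on $L$. The letter $C$ denotes positive constants whose values are unimportant, and $\sim$ means that the ratio of the two sides tends to one.

\subsection{Escape from the wall}

A particle trapped with cosine $m$ escapes at the first time $T$ at which $\mu=0$. The eigenfunctions of $\Lop$ that vanish there are the Gegenbauer polynomials $\chi_n$ of odd degree $n$, which we normalize by $\int_0^1w\chi_n^2\,dm=1$. Expanding the survival probability $S(t|m)$ in this basis gives the first-passage time distribution $F=-\partial_tS$ as
\begin{equation}\label{eq:Fcond}
F(t|m)=\sum_{n\ \mathrm{odd}}\chi_n'(0)\,\chi_n(m)\,e^{-n(n+d-2)t}.
\end{equation}
For $d=2$ we have $\chi_n=2\pi^{-1/2}\cos n\theta$, and this is the series of Ref.~\cite{moen}.

To connect the wall to the bulk, we consider the impulse $J=\int_0^T|\mu|\,dt$ delivered during the event. Let $U(m;z)$ be the solution of
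\begin{equation}\label{eq:U}
\Lop U+zmU=0,\qquad U(0;z)=1,
\end{equation}
on $[0,1]$ that is regular at $m=1$. The Feynman--Kac formula gives $U(m;z)=\langle e^{zJ}\rangle$ for $\operatorname{Re}z\le0$, so that $|U|\le1$ in this half-plane. Since $\Lop m=-(d-1)m$,
\begin{equation}\label{eq:Usmall}
U(m;z)=1+\frac{zm}{d-1}+O(z^2).
\end{equation}

We can write $U=u(m;z)/a(z)$, where $u$ is the regular solution with $u(1;z)=1$ and $a(z)=u(0;z)$. In terms of $\theta\in[0,\pi/2]$,
\begin{equation*}
u=1-z\int_0^\theta\! d\theta'\!\int_0^{\theta'}\!\! d\theta''\Big(\frac{\sin\theta''}{\sin\theta'}\Big)^{d-2}\cos\theta''\,u .
\end{equation*}
The kernel lies between $0$ and $1$, and iteration gives
\begin{equation}\label{eq:order}
|u-1|\le\cosh\big(\theta\sqrt{|z|}\big)-1 .
\end{equation}
Hence $u$ and $a$ are entire functions of $z$ of order at most $1/2$.

The zeros $0<\nu_1<\nu_2<\dots$ of $a$ are simple. They are the eigenvalues of the Sturm--Liouville problem $-\Lop e_n=\nu_nme_n$ with $e_n(0)=0$. We take the $e_n$ to be an orthonormal basis for the product $(f,g)=\int_0^1 fg\,mw\,dm$. Green's identity shows that $\epsilon_n\equiv(1,e_n)=e_n'(0)/\nu_n$ is nonzero, and that
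\begin{equation}\label{eq:coef}
\big(U(\cdot\,;z),e_n\big)=\frac{\nu_n\epsilon_n}{\nu_n-z}.
\end{equation}
Integrating Eq.~(\ref{eq:U}) with weight $w$, we find for the slope $M(z)=-\partial_mU(0;z)$
\begin{equation}\label{eq:M}
M(z)=-z\,(U,1)=-z\sum_{n\ge1}\frac{\nu_n\epsilon_n^2}{\nu_n-z}.
\end{equation}

We also need the limit $|z|\to\infty$ at a fixed argument $|\alpha|\le\pi/2$. The functions $V(\xi)=U(|z|^{-1/3}\xi;-z)$ are bounded by one, and the coefficients of their differential equation converge to those of $V''=e^{i\alpha}\xi V$. That equation has a single bounded solution with $V(0)=1$. Therefore
\begin{equation}\label{eq:airy}
V(\xi)\to\frac{\Ai(e^{i\alpha/3}\xi)}{\Ai(0)},\quad M(-z)\sim-\frac{\Ai'(0)}{\Ai(0)}\,z^{1/3},
\end{equation}
where $\Ai$ is the Airy function, and $V$ and $V'$ converge locally uniformly.

\subsection{Bulk modes and factorization}

In the bulk, $e^{\lambda x}\psi(\mu)$ is a local martingale if $\Lop\psi+\lambda\mu\psi=0$ on the whole sphere. We build such modes by joining two solutions of Eq.~(\ref{eq:U}),
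\begin{equation}
\psi_k(\pm m)=U(m;\pm\lambda_k),\qquad 0\le m\le1 .
\end{equation}
The slopes match at $\mu=0$ when $\lambda_k$ is a zero of
\begin{equation}\label{eq:Psi}
\Psi(z)=M(z)+M(-z)=-2z^2\sum_{n\ge1}\frac{\nu_n\epsilon_n^2}{\nu_n^2-z^2}.
\end{equation}
As a function of $z^2$, the sum is non-real off the real axis, positive below $\nu_1^2$, and increasing between its poles. The nonzero roots $\pm\lambda_k$ are thus real and simple, with
\begin{equation}\label{eq:interlace}
0<\nu_1<\lambda_1<\nu_2<\lambda_2<\dots
\end{equation}
We set $\lambda_0=0$ and $\psi_0=1$. For $d=2$ the $\psi_k$ are Mathieu functions~\cite{wagner}.

A crude bound on the modes will be sufficient,
\begin{equation}\label{eq:modebound}
\max_{|\mu|\le1}|\psi_k|+\max_{0\le\mu\le1/2}|\psi_k'|\le Ce^{C\sqrt{\lambda_k}}.
\end{equation}
For $\mu\le0$ we already have $0<\psi_k\le1$. For $\mu\ge0$, the quantity $E=(\partial_\theta\psi_k)^2+\lambda_k\psi_k^2$ is $O(\lambda_k)$ at $\theta=\pi/2$ by Eq.~(\ref{eq:airy}), and it obeys $|\partial_\theta E|\le[2(d-2)\cot\theta+\sqrt{\lambda_k}]E$. Integrating this inequality proves the bound down to $\theta=\lambda_k^{-1/2}$. For smaller $\theta$, Eq.~(\ref{eq:order}) gives $0.4<u<1.6$, so $\psi_k$ changes by less than a factor of four.

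The function $a(z)a(-z)\Psi(z)$ is entire of order at most $1/2$, because $aM=-z(u,1)$. By Eqs.~(\ref{eq:Usmall}) and (\ref{eq:M}) it behaves as $-cz^2$ at the origin. Hadamard's theorem states that an entire function of order less than one is a product over its zeros, with no exponential factor~\cite{levin}. Applying it to this function and to $a$ yields
\begin{equation}\label{eq:WH}
\Psi(z)=\frac{c}{H(z)H(-z)},\quad H(z)=\frac1z\prod_{k\ge1}\frac{1+z/\nu_k}{1+z/\lambda_k}.
\end{equation}
With Eq.~(\ref{eq:airy}) and $\Ai(0)\Ai'(0)=-1/(2\pi\sqrt3)$, we obtain for real $s\to\pm\infty$
\begin{equation}\label{eq:Himag}
|H(is)|\sim\kappa|s|^{-1/6},\qquad\kappa=\sqrt{2\pi c}\,\Ai(0).
\end{equation}

By Eq.~(\ref{eq:interlace}), every truncation of the product $H$ is a sum of simple fractions with positive residues, that is, a Stieltjes function. This class is closed under pointwise limits, if one allows for an additive constant~\cite{ssv}. The constant vanishes by Eq.~(\ref{eq:Himag}), so that
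\begin{equation}\label{eq:Hsum}
H(z)=\sum_{k\ge0}\frac{h_k}{z+\lambda_k},\qquad h_0=1,\quad h_k>0 .
\end{equation}
For $k\geq1$ the residues are $h_k=-a(\lambda_k)/\prod_{j\ge1,\,j\ne k}(1-\lambda_k/\lambda_j)$. Comparing the two forms of $H$ at $z=0$, and using $\sum_n\nu_n^{-1}=-a'(0)=1/(d-1)$, we find
\begin{equation}\label{eq:milne}
\ell_\infty\equiv\sum_{k\ge1}\frac{h_k}{\lambda_k}=\frac1{d-1}-\sum_{k\ge1}\frac1{\lambda_k}.
\end{equation}

Finally, $H$ has positive real part for $\operatorname{Re}z>0$. For such functions $\ln|H|$ is the Poisson integral of its boundary values~\cite{garnett}, so Eq.~(\ref{eq:Himag}) implies $H(z)\sim\kappa z^{-1/6}$ as $z\to+\infty$. By Karamata's Tauberian theorem for Stieltjes transforms of positive measures (Theorem 1.7.4 of Ref.~\cite{bgt}), this is equivalent to
\begin{equation}\label{eq:hcount}
\sum_{\lambda_k\le\lambda}h_k\sim\frac{\kappa\,\lambda^{5/6}}{\Gamma(1/6)\Gamma(11/6)}=\frac{3\kappa}{5\pi}\lambda^{5/6}.
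\end{equation}

\subsection{Recovering an angular distribution}\label{sec:recover}

Let $P$ be any finite positive measure on $0\le m\le1$, and define
\begin{equation}
G(z)=\int U(m;z)\,P(dm),\qquad y_k=G(\lambda_k).
\end{equation}
We assume only that $|y_k|\le Ce^{-\delta\lambda_k}$ for some $\delta>0$. We now show that the numbers $y_k$ then determine $P$ explicitly.

The first step is the interpolation formula
\begin{equation}\label{eq:interp}
H(z)\,G(-z)=Y(z)\equiv\sum_{k\ge0}\frac{h_ky_k}{z+\lambda_k}.
\end{equation}
To prove it, note that the poles of $G(-z)$ are cancelled by the zeros of $H$, and that the two sides have equal residues at each $-\lambda_k$. Their difference is thus entire. After multiplication by $z\prod_{k\ge1}(1+z/\lambda_k)$, the left side becomes $\int u(m;-z)P(dm)$ and the right side is bounded by $C(1+|z|)\,a(-|z|)$. The difference is therefore a quotient of entire functions of order at most $1/2$, and has order at most $1/2$ itself. It tends to zero along the imaginary axis, where $|G|\le y_0$ and $H,Y\to0$. By the Phragm\'en--Lindel\"of theorem, an entire function of order less than one that is bounded on a line is constant~\cite{levin}. The difference hence vanishes.

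Equation~(\ref{eq:interp}) gives $G(-z)=O(z^{-5/6})$ as $z\to+\infty$. Since $G(-z)\ge P(\{0\})$, there is no mass at $m=0$.

The second step is to invert the transform. By Eq.~(\ref{eq:WH}) we have $cG(z)=Y(-z)H(z)\Psi(z)$. At $z=\nu_n$, the residue of $U$ is $-\nu_n\epsilon_ne_n$ and that of $\Psi$ is $\nu_n^2\epsilon_n^2$. Equating residues gives
\begin{equation}\label{eq:Pcoef}
\int e_n\,dP=\frac{\nu_n\epsilon_n}{c}\sum_{j,k\ge0}\frac{h_jh_ky_k}{(\nu_n+\lambda_j)(\nu_n-\lambda_k)}.
\end{equation}
According to Eq.~(\ref{eq:coef}), the number $\nu_n\epsilon_n/[(\nu_n+\lambda_j)(\nu_n-\lambda_k)]$ is the product of $e_n$ with the function
\begin{equation*}
\frac{\psi_k(m)-\psi_j(-m)}{\lambda_j+\lambda_k},
\end{equation*}
or with $m/(d-1)$ when $j=k=0$. We split the numerator as $[\psi_k(m)-1]+[1-\psi_j(-m)]$ and carry out one sum in each part. This leads to
\begin{align}
P(dm)&=m\,w(m)f(m)\,dm,\nonumber\\
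c\,f(m)&=\frac{y_0\,m}{d-1}+\sum_{k\ge1}h_kY(\lambda_k)\,[1-\psi_k(-m)]\nonumber\\
&\quad+\sum_{k\ge1}h_ky_kH(\lambda_k)\,[\psi_k(m)-1].\label{eq:f}
\end{align}
All sums converge absolutely and uniformly, by Eq.~(\ref{eq:modebound}), the decay of $y_k$ and the finiteness of $\ell_\infty$. Thus $f$ is continuous, and the two measures in the first line give the same integral to every $e_n$.

It remains to see that these integrals determine a measure on $(0,1]$. Let $\mathcal G$ be the inverse of $-m^{-1}\Lop$ with a Dirichlet condition at $m=0$. A smooth function that vanishes near $m=0$ lies in the range of $\mathcal G^N$ for every $N$. For large $N$, elliptic regularity on the hemisphere and the Sobolev embedding make $\mathcal G^N$ bounded from $L^2(mw\,dm)$ to the continuous functions. The expansion of such a test function in the $e_n$ then converges uniformly, which completes the proof of Eq.~(\ref{eq:f}).

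\subsection{Grazing angles}

Short trapping times come from small $m$. The first and last terms of Eq.~(\ref{eq:f}) are $O(m)$ by Eq.~(\ref{eq:modebound}). In the middle term,
\begin{equation}\label{eq:eta}
\lambda_kY(\lambda_k)\to\eta\equiv\sum_{j\ge0}h_jy_j\qquad(k\to\infty).
\end{equation}
We introduce $\xi=m\lambda_k^{1/3}$. By Eq.~(\ref{eq:hcount}), the weights $m^{-1/2}h_k/\lambda_k$ converge as $m\to0$ to the measure $(3\kappa/2\pi)\xi^{-3/2}d\xi$. By Eq.~(\ref{eq:airy}), $\psi_k(-m)$ converges to $\Ai(\xi)/\Ai(0)$.

To control the ends of the sum, note that $-p\,\partial_mU(m;-\lambda)$ decreases from $M(-\lambda)$ to zero. Hence $0\le1-\psi_k(-m)\le\min(1,C\xi)$ for $m\le1/2$. The ranges $\xi<\varepsilon$ and $\xi>1/\varepsilon$ then contribute $O(\sqrt\varepsilon)$ to the rescaled sum, uniformly in $m$, and the sum converges to an integral. Continuation of the Mellin transform of $\Ai$ (Eq.~9.10.17 of Ref.~\cite{dlmf}) gives
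\begin{equation*}
\int_0^\infty\xi^{-3/2}\,[\Ai(0)-\Ai(\xi)]\,d\xi=\frac2{\sqrt3}.
\end{equation*}
Collecting the constants, we arrive at
\begin{equation}\label{eq:graze}
\lim_{m\to0}\frac{f(m)}{\sqrt m}=\eta\sqrt{\frac6{\pi c}} .
\end{equation}

\section{Active particles in a channel}\label{sec:chan}

We now calculate the numbers $y_k$ for the first collision and for the steady state. In both cases we use the functions
\begin{equation}
B_k(x,\mu)=e^{-\lambda_k(L-x)}\psi_k(\mu)+e^{-\lambda_k(L+x)}\psi_k(-\mu),
\end{equation}
which satisfy $(\mu\partial_x+\Lop)B_k=0$. The coupling between the two walls is described by the matrix and vector
\begin{equation}\label{eq:K}
K_{kj}=\frac{e^{-2\lambda_kL}\,h_j}{H(\lambda_k)(\lambda_k+\lambda_j)},\qquad b_k=\frac{e^{-2\lambda_kL}}{\lambda_kH(\lambda_k)},
\end{equation}
with $j,k\ge1$. Indeed, Eq.~(\ref{eq:interp}) at $z=\lambda_k$ reads
\begin{equation}\label{eq:reflect}
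e^{-2\lambda_kL}G(-\lambda_k)=y_0b_k+(Ky)_k .
\end{equation}
All entries are positive, and Eq.~(\ref{eq:Hsum}) gives the sum rule $b_k+\sum_jK_{kj}=e^{-2\lambda_kL}$. On bounded sequences we therefore have
\begin{equation}\label{eq:norm}
\|K\|\le e^{-2\lambda_1L}<1\qquad\text{for every }L>0 .
\end{equation}

\subsection{The distribution of incoming angles}

\textbf{ABP case:} We release the particle at $(x,\mu)$ with $|x|<L$. It reaches a wall with probability one, since it eventually keeps $\mu>1/2$ for a time $4L$. Let $P$ be the distribution of $m$ at the first collision, so that $y_0=1$.

Until the collision $B_k$ is a bounded martingale. At either wall it equals $\psi_k(m)+e^{-2\lambda_kL}\psi_k(-m)$, and optional stopping gives
\begin{equation}\label{eq:stop}
y_k+e^{-2\lambda_kL}G(-\lambda_k)=B_k(x,\mu).
\end{equation}
Since $0\le G(-\lambda_k)\le1$, Eq.~(\ref{eq:modebound}) shows that $y_k$ decays exponentially in $\lambda_k$. The results of Sec.~\ref{sec:recover} thus apply. Equation~(\ref{eq:stop}) becomes $(1+K)y=B-b$, and by Eq.~(\ref{eq:norm})
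\begin{equation}\label{eq:yfirst}
y=\sum_{n\ge0}(-K)^n\,[B(x,\mu)-b].
\end{equation}
Equations~(\ref{eq:f}) and (\ref{eq:yfirst}) are the exact distribution of incoming angles. For $d=2$, the density of $\theta_0\in(-\pi/2,\pi/2)$ is $\mathcal P(\theta_0)=\frac12\cos\theta_0\,f(\cos\theta_0)$.

By Eq.~(\ref{eq:graze}) this density vanishes exactly as $m^{3/2}$, provided that $\eta\neq0$. To verify this, we insert Eq.~(\ref{eq:yfirst}) into Eq.~(\ref{eq:eta}) and get $\eta(x,\mu)=\mathrm{const}+\sum_k\alpha_kB_k(x,\mu)$, with $\alpha=h-hK(1+K)^{-1}$. The sequence $\alpha-h$ is summable while $h$ is not, so $\alpha\ne0$. The function $\eta(x,0)$ is analytic for $|\operatorname{Re}x|<L$. For imaginary $x$ it is an absolutely convergent cosine series with coefficients $2\alpha_ke^{-\lambda_kL}$, and so it does not vanish identically.

Furthermore, $\eta$ is continuous, nonnegative because $f\geq0$, and a local martingale before the collision. A zero of $\eta$ at the initial state would thus persist along almost every trajectory. The direction can turn arbitrarily fast, so every open set of states is reached before the collision with positive probability. A single zero would then force $\eta\equiv0$. Hence $\eta>0$ for every initial state.

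\textbf{Wide channel:} As $L-|x|\to\infty$, Eq.~(\ref{eq:stop}) shows that $y_k\to0$ for $k\ge1$ and $\eta\to1$. Up to a uniform error $O(e^{-\lambda_1(L-|x|)})$,
\begin{equation}\label{eq:fwide}
c\,f(m)=\frac m{d-1}+\sum_{k\ge1}\frac{h_k}{\lambda_k}\,[1-\psi_k(-m)].
\end{equation}
In this limit Eq.~(\ref{eq:interp}) reduces to
\begin{equation}\label{eq:product}
\langle u(m;z)\rangle=\prod_{k\ge1}\Big(1-\frac z{\lambda_k}\Big),
\end{equation}
and $\langle m\rangle=(d-1)\ell_\infty$. For $d=3$ this limit is the half-space problem solved in Ref.~\cite{amic}, with extrapolation length $\ell_\infty$. For $d=2$ it is the distribution fitted in Ref.~\cite{moen}, and at grazing incidence $\mathcal P(\theta_0)\sim(\sqrt3/\pi)\cos^{3/2}\theta_0$.

\textbf{RTP case:} Simulations suggested that RTPs have the same distribution of incoming angles as ABPs~\cite{moen}. This can only be approximately true. Consider an RTP with tumbling rate $\gamma$ that tumbles exactly twice before its first collision. The position of the second tumble has a density bounded below on $(-L,L)$. A run with cosine $m$ that starts at distance $r$ from a wall reaches it with probability $e^{-\gamma r/m}$. Integrating over $r$ gives
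\begin{equation}
P_{\rm RTP}(dm)\ge C\,m\,w(m)\,dm .
\end{equation}
The ratio of the RTP density to the ABP density therefore diverges at least as $m^{-1/2}$ at grazing incidence, in any channel.

\subsection{The steady state at the walls}

Two particles with the same orientational history merge once $\mu>1/2$ has held for a time $4L$. The position is thus a function of the past orientations, and there is a unique steady state, in which the direction is uniform on the sphere. Let $\rho(dm)$ be the steady-state probability of being trapped at either wall with cosine in $dm$. We now take $P(dm)=m\rho(dm)$. Its total mass
\begin{equation}
y_0=\Pi(L)=\int m\,\rho(dm)
\end{equation}
is the mean normal force per particle, summed over the two walls. We refer to it as the pressure.

For a smooth function $\Phi(x,\mu)$, stationarity and Eq.~(\ref{eq:model}) imply
\begin{equation}\label{eq:balance}
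\langle(\mu\partial_x+\Lop)\Phi\rangle=\langle\mu\,\partial_x\Phi\;\mathbf 1_{\rm trapped}\rangle .
\end{equation}
The choice $\Phi=B_k$ gives $y_k=e^{-2\lambda_kL}G(-\lambda_k)$. These numbers again decay exponentially, and Eq.~(\ref{eq:reflect}) yields
\begin{equation}\label{eq:ysteady}
y_k=\Pi\,q_k,\qquad q=\sum_{n\ge0}K^nb .
\end{equation}
The wall distribution is $\rho(dm)=wf\,dm$, with $f$ given by Eqs.~(\ref{eq:f}) and (\ref{eq:ysteady}).

To fix $\Pi$ we choose $\Phi=x^2/2+x\mu/(d-1)$. The left side of Eq.~(\ref{eq:balance}) is $\langle\mu^2\rangle/(d-1)=D$. By Eq.~(\ref{eq:Usmall}), the right side is $L\Pi+G'(0)$. Expanding Eq.~(\ref{eq:interp}) at $z=0$ gives $G'(0)=\sum_{k\ge1}h_k(y_0-y_k)/\lambda_k$, so that
\begin{equation}\label{eq:Pi}
\Pi=\frac D{L+\ell(L)},\qquad\ell(L)=\ell_\infty-\sum_{k\ge1}\frac{h_kq_k}{\lambda_k}.
\end{equation}

The series can be resummed. We define
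\begin{equation*}
r_k=h_kq_k,\quad g_k=\frac{h_ke^{-2\lambda_kL}}{H(\lambda_k)},\quad R=1+\sum_{k\ge1}r_k ,
\end{equation*}
and the matrices $\mathsf g=\operatorname{diag}(g_k)$, $\Lambda=\operatorname{diag}(\lambda_k)$ and $\mathsf C_{jk}=1/(\lambda_j+\lambda_k)$. With $\mathbf 1$ the vector of ones, the equation $q=b+Kq$ and the definition of $\mathsf C$ read
\begin{equation}\label{eq:matrix}
(\mathsf g^{-1}-\mathsf C)\,r=\Lambda^{-1}\mathbf 1,\qquad\Lambda\mathsf C+\mathsf C\Lambda=\mathbf 1\mathbf 1^{T}.
\end{equation}
We first truncate this system to finitely many modes. Differentiation with respect to $L$ gives $(\mathsf g^{-1}-\mathsf C)r'=-2\Lambda\mathsf g^{-1}r$. Multiplying by $r^T$ and using both relations in Eq.~(\ref{eq:matrix}), we obtain
\begin{equation}\label{eq:deriv}
-\sum_k\frac{r_k'}{\lambda_k}=2r^T(\mathbf 1+\Lambda\mathsf Cr)=R^2-1 .
\end{equation}
Next, we take the determinant of the identity $(\mathsf g^{-1}+\mathsf C)\Lambda=\Lambda(\mathsf g^{-1}-\mathsf C)+\mathbf 1\mathbf 1^T$. The last term has rank one, so
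\begin{equation}\label{eq:R}
R=\tau_+/\tau_-,\qquad\tau_\pm=\det(1\pm\mathsf g\mathsf C).
\end{equation}
Determinants of this form are familiar from reflectionless potentials~\cite{kay}. Cauchy's formula for their principal minors gives
\begin{equation}\label{eq:tau}
\tau_\pm(L)=\sum_{I}\ \prod_{k\in I}\frac{\pm g_k}{2\lambda_k}\prod_{\substack{j,k\in I\\ j<k}}\Big(\frac{\lambda_j-\lambda_k}{\lambda_j+\lambda_k}\Big)^2,
\end{equation}
where $I$ runs over the finite sets of modes, including the empty set.

We now remove the truncation. Each $r_k$ increases to its limit, since all terms in Eq.~(\ref{eq:ysteady}) are positive. The sums in Eq.~(\ref{eq:tau}) converge absolutely, because $\sum_kg_k/\lambda_k<\infty$, and $\tau_-\ge1/R$ stays positive. Equation~(\ref{eq:deriv}), integrated from $L$ to infinity, passes to the limit by monotone convergence. Thus $1+\ell'(L)=R^2$, and the pressure at any width is given by
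\begin{equation}\label{eq:eos}
\frac D{\Pi(L)}=L+\ell_\infty-\int_L^\infty\Big[\frac{\tau_+(L')^2}{\tau_-(L')^2}-1\Big]dL' .
\end{equation}
The integral is $O(e^{-2\lambda_1L})$ for large $L$, which recovers the scaling form of Ref.~\cite{wagner}.

The same identity fixes the behavior at grazing angles. Here $\eta=\Pi R>0$, while Eq.~(\ref{eq:Pi}) gives $\Pi'=-\Pi^2R^2/D$. Hence $\eta^2=-D\Pi'$, and Eq.~(\ref{eq:graze}) becomes
\begin{equation}\label{eq:grazesteady}
f(m)\sim\Big[-\frac{6\,\Pi'(L)}{\pi\Omega}\Big]^{1/2}\sqrt m .
\end{equation}
For $d=2$ the density per wall and unit angle is $f/4$. This proves the square-root law of Ref.~\cite{tzella} and identifies its amplitude as $\sqrt{-6\Pi'(L)}/(4\pi)$.

\subsection{Trapping statistics}

For short times we use the transform $\langle e^{-sT}\rangle_m$, which is the bounded solution of $\Lop\phi=s\phi$ with $\phi(0)=1$. The rescaling argument that led to Eq.~(\ref{eq:airy}) shows that it tends to $e^{-\xi}$ as $s\to\infty$ at fixed $\xi=m\sqrt s$. For large $s$ it is bounded by $e^{-\xi/2}$, which is a supersolution. Dominated convergence and Eq.~(\ref{eq:graze}) then give, for $j=0,1$,
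\begin{equation}\label{eq:laplace}
\int_0^1\langle e^{-sT}\rangle_m\,m^jwf\,dm\sim\eta\sqrt{\frac6{\pi c}}\;\frac{\Gamma(j+3/2)}{s^{(2j+3)/4}} .
\end{equation}
By Karamata's theorem, a positive measure whose Laplace transform behaves as $s^{-\beta}$ gives the interval $[0,t]$ a mass $\sim t^\beta/\Gamma(1+\beta)$ as $t\to0$. This relation may be differentiated if the density is monotone (Sec.~1.7 of Ref.~\cite{bgt}).

\textbf{First event:} By the strong Markov property, the duration of the first trapping event has the density
\begin{equation}\label{eq:Fbar}
\overline F(t)=\int_0^1F(t|m)\,m\,w(m)f(m)\,dm ,
\end{equation}
with $F$ from Eq.~(\ref{eq:Fcond}) and $f$ from Eqs.~(\ref{eq:f}) and (\ref{eq:yfirst}). Equation~(\ref{eq:laplace}) with $j=1$ gives
\begin{equation}\label{eq:Fshort}
\int_0^t\overline F(t')\,dt'\sim\eta\sqrt{\frac{27}{8c}}\;\frac{t^{5/4}}{\Gamma(9/4)}\qquad(t\to0).
\end{equation}
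For $d=2$ we can also obtain the density itself. The image method gives $F(t|m)=\vartheta(4\pi t^3)^{-1/2}e^{-\vartheta^2/4t}$ with $\vartheta=\arcsin m$, up to terms that are uniformly exponentially small in $1/t$. In a wide channel we then find
\begin{equation}\label{eq:F2d}
\overline F(t)\sim\begin{cases}\dfrac{3\sqrt3}{2\sqrt\pi\,\Gamma(5/4)}\,t^{1/4}, & t\to0,\\[3mm] \dfrac{4\ell_\infty}{\pi}\,e^{-t}, & t\to\infty,\end{cases}
\end{equation}
where the second line is the $n=1$ term of Eq.~(\ref{eq:Fcond}). The exact density vanishes at $t=0$, whereas the two-mode approximation of Ref.~\cite{moen} tends to a positive constant. No finite number of Fourier modes can reproduce the $t^{1/4}$ onset.

\textbf{Later events:} Let $N(t)$ be the steady-state number of trapping events per unit time that last longer than $t$. During an event of duration $T$, the remaining trapping time exceeds $t$ for a period $\max(T-t,0)$. Averaging over time gives $\int S(t|m)\rho(dm)=\int_t^\infty N(t')dt'$, and hence
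\begin{equation}\label{eq:N}
N(t)=\int_0^1F(t|m)\,w(m)f(m)\,dm ,
\end{equation}
now with $f$ from Eqs.~(\ref{eq:f}) and (\ref{eq:ysteady}). Since $N$ is monotone, its behavior at short times follows from Eq.~(\ref{eq:laplace}) with $j=0$. At long times the mode $\chi_1=m\sqrt{2d/\Omega}$ dominates. The result is
\begin{equation}\label{eq:Nlimits}
N(t)\sim\begin{cases}\Big[-\dfrac{3\,\Pi'(L)}{2\Omega}\Big]^{1/2}\dfrac{t^{-1/4}}{\Gamma(3/4)}, & t\to0,\\[3mm] \dfrac{2d\,\Pi(L)}{\Omega}\,e^{-(d-1)t}, & t\to\infty.\end{cases}
\end{equation}
At every width, the pressure sets the frequency of long contacts and its derivative sets the frequency of short ones.

The total rate of events is infinite, so a sequence of events is only defined for a time resolution $t_0>0$. Every event ends at a wall with $\mu=0$, and the two walls are equivalent. By the strong Markov property, the events longer than $t_0$ that follow the first escape have independent and identically distributed durations. These are also independent of the initial state and of the first trapping time. Counting the events over a long time identifies their distribution as
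\begin{equation}\label{eq:later}
\operatorname{Prob}(T>t)=\frac{N(t)}{N(t_0)},\qquad t\ge t_0 .
\end{equation}
This holds immediately after the first escape, without waiting for the steady state.

\textbf{Values in two dimensions:} For $d=2$ the mean duration of the first event is $\overline T_1=\pi^2/8-\langle\theta_0^2\rangle/2$~\cite{moen}. In a wide channel it can be bounded using the eigenvalues alone. We expand $u=1-zu_1+z^2u_2-\dots$, where
\begin{equation*}
u_1=1-\cos\theta,\qquad u_2=u_1-\tfrac14(\theta^2+\sin^2\theta).
\end{equation*}
Equation~(\ref{eq:product}) gives $\langle u_1\rangle=\sigma_1\equiv\sum_{k\geq1}\lambda_k^{-1}$ and $\langle u_2\rangle=\sigma_2\equiv\sum_{1\le j<k}(\lambda_j\lambda_k)^{-1}$. The functions $\theta^2/2-u_1$ and $u_2$ vanish with their slopes at $\theta=0$, and their second derivatives have the increasing ratio $1/\cos\theta$. Their own ratio therefore increases, from $1$ at $\theta=0$ to $(2\pi^2-16)/(12-\pi^2)<1.76$ at $\theta=\pi/2$. It follows that
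\begin{equation}\label{eq:bounds}
\sigma_1+\sigma_2\le\frac{\pi^2}8-\overline T_1\le\sigma_1+1.76\,\sigma_2 .
\end{equation}

For orientation we insert the second-order WKB approximation $\lambda_k\approx6.875\,[(k+\frac14)^2-\frac1{24\pi}]$. The following decimals are estimates, and none of the results above relies on them. We get $\lambda_1\approx10.65$, $\sigma_1\approx0.1751$, $\sigma_2\approx0.0103$ and $\ell_\infty\approx0.825$. Equation~(\ref{eq:bounds}) then places $\overline T_1$ between $1.040$ and $1.049$, slightly above the fitted value $1.036$~\cite{moen}. The first Fourier coefficient of $\mathcal P$ is $2\ell_\infty/\pi\approx0.525$, against the fitted $0.508$. The effective excess width of the channel is $2\ell_\infty\approx1.650$, against $1.635$ from the truncated iteration of Ref.~\cite{wagner}.

\section{Discussion and outlook}\label{sec:outlook}

We have determined the trapping statistics of an ABP in a flat channel of any width and dimension. The only inputs are the solution of the ordinary differential equation~(\ref{eq:U}) and its two eigenvalue sequences, none of which depends on the width. The width enters through series that converge geometrically for every $L>0$. Since $\lambda_1$ is large in two dimensions, the initial state is forgotten over about a tenth of a persistence length.

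The first trapping event differs qualitatively from the later ones. A particle that arrives from the bulk rarely grazes the wall, and very short first events are suppressed. A particle that escapes does so tangentially, and returns for infinitely many brief contacts. By Eqs.~(\ref{eq:Nlimits}) and (\ref{eq:later}), a mean trapping time taken over all resolved contacts vanishes as $t_0^{1/4}$ when the resolution is refined. This should be kept in mind when simulations with different time steps are compared. For RTPs, in contrast, every event has the same exponential distribution~\cite{moen}.

Our solution uses the fact that the direction crosses the plane of the wall continuously, at the single value $\mu=0$. It does not cover particles that both diffuse and tumble, nor translational noise or wall torques. Weak translational noise smooths the square-root singularity~\cite{tzella}. It would be interesting to see what then remains of the relation between short contacts and the derivative of the pressure.

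\end{document}
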